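\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]

\def\s{\mathfrak{s}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\L{\mathcal{L}}
\def\d{\partial}
\def\om{\omega}
\def\la{\lambda}
\def\vt{\vartheta}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\def\cyc{\sum_{\mathrm{cyc}}}
\def\qed{$\square$}

\title{Linear-quadratic Poisson pencils, the classical Yang--Baxter equation
and the quantum Calogero--Moser system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the centrally linearizable linear-quadratic Poisson pencils over the
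minimal nilpotent orbit of any simple Lie algebra which is not symplectic. They
are in bijection with the Belavin--Drinfeld $r$-matrices with spectral parameter.
The stable ones are exactly the elliptic ones, so they exist only for $\sl(n)$.
For every $n$ we lift the involutive family of an elliptic pencil on $\gl(n)^*$
to a maximal commutative subalgebra of $U(\gl(n))$, and we show that one of these
subalgebras maps onto the algebra of quantum integrals of the $n$-particle
elliptic Calogero--Moser system. This proves Matushko's conjecture on the
polynomial form of that system. We also prove the quantization conjecture of
Panasyuk and Shevchishin for their 10-parametric family on $\gl(3)^*$.
\end{abstract}

\section*{Introduction}

Many integrable tops owe their first integrals to a second Poisson structure
compatible with the Lie--Poisson bivector $\pi_1$. Much is known when this second
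structure is constant or linear, and far less when it is quadratic. Let $\s$ be a
complex simple Lie algebra. Panasyuk and Shevchishin \cite{PS} call a quadratic
Poisson bivector $\pi_2$ on $(\s\oplus\C)^*$ \emph{centrally linearizable} (CL)
if it vanishes at a nonzero point annihilating $\s$ and has linearization $\pi_1$
there. They show that $\pi_2$ is encoded by a quadratic vector field $X$ and a
quadratic hamiltonian $q$ on $\s^*$, subject to nonlinear identities.

The substantial known examples live on $\gl(n)$. They are the Sklyanin bracket
\cite{Sk}, its elliptic generalization by Khesin, Levin and Olshanetsky
\cite{KLO}, Sokolov's bracket on $\gl(3)$, which produces the three-particle
elliptic Calogero--Moser system \cite{So}, and the 10-parametric family of
\cite{PS} containing Sokolov's bracket. Panasyuk and Skrypnyk \cite{PSk} recently
unified them by an ansatz modelled on the first Laurent coefficients of an
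$r$-matrix. They asked whether every solution of their equations does come from
an $r$-matrix, and whether it determines that $r$-matrix. Behind these works
stand three problems:
\begin{itemize}
\item to classify CL pencils and to find out which Lie algebras carry analogues
of the elliptic ones;
\item to quantize their involutive families;
\item to extend the link with the Calogero--Moser system to any number of
particles.
\end{itemize}

We approach the first problem through the minimal nilpotent orbit
$\O\subset\s^*$. Tangency to $\O$ is a linear condition on $X$. It holds in all
the examples just listed, and also for the tautological and constant $r$-matrix
solutions of \cite{PS}. A pencil with this property restricts to $\O\times\C$,
and we call any pencil of the resulting shape a \emph{CL structure on} $\O$
(Definition \ref{CL}). Our main result, Theorem \ref{main}, classifies them
without any ansatz or Lax representation being assumed.
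\begin{quote}\it
If $\s$ is not isomorphic to $\mathfrak{sp}(2n)$, $n\ge1$, the CL structures on
$\O$ are in bijection with the skew-symmetric solutions
$r(z)=\Omega/z+r_0+zr_1+\cdots$ of the classical Yang--Baxter equation. The
quadratic bivector is given by $r_0$ and the hamiltonian by $r_1$.
\end{quote}
Here $\Omega$ is the Casimir tensor. Thus the spectral parameter is forced by the
Jacobi identity, and the Belavin--Drinfeld trichotomy \cite{BD} applies to
pencils. We deduce that a CL structure is stable in the sense of invariant theory
if and only if it is elliptic, in which case $\s=\sl(n)$. Every other CL
structure, together with its hamiltonian, is triangular with respect to a grading
of $\s$ (Theorem \ref{stable}).

We then solve the other two problems for the elliptic pencils. Their involutive
families lift to maximal commutative subalgebras of $U(\gl(n))$ (Theorem
\ref{quant}). For a suitable elliptic pencil, the standard realization of
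$\sl(n)$ by first order differential operators maps this subalgebra onto the
algebra of all quantum Calogero--Moser integrals, for every $n$ and every
coupling (Theorem \ref{CM}). For three particles the $\sl(3)$ form of the system
was found by Sokolov and Turbiner \cite{ST}. The change of variables for general
$n$ was conjectured by Matushko (see the end of \cite{ST}) and verified for
$n\le4$ in \cite{MS}. Finally, Theorem \ref{ten} proves the quantization
conjecture of \cite{PS} for all values of the ten parameters.

The classification has limits. The bijection fails for symplectic algebras
(Remark \ref{sp}). We do not classify pencils which are not tangent to $\O$ (see
Remark \ref{MF}), nor the extensions of a given CL structure from $\O$ to $\s^*$.

The classification rests on theorems of Garland--Lepowsky \cite{GL} and Kumar
\cite{Ku}. The second half of the paper adapts several known ideas. The classical
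elliptic top and its bihamiltonian structure are due to \cite{RS,KLO}, and its
relation with the classical Calogero--Moser system to \cite{LOZ}. Quantization
through the centre at the critical level comes from \cite{FFR,Ry}; for elliptic
Gaudin models see \cite{KT,RST}. The functional model of the $r$-matrix in
Section \ref{sq} is the classical limit of the one in \cite{SU,FP}. Hasegawa
\cite{Ha} obtained the Ruijsenaars difference operators from Belavin's quantum
$R$-matrix, which is a close relative of Theorem \ref{CM}.

The paper is organized as follows. Section \ref{sp1} fixes notation and relates
$\O$ to the homology of $t\s[t]$. Section \ref{sr} reconstructs an $r$-matrix
from its constant term. Sections \ref{sm} and \ref{ss} contain the
classification. Sections \ref{se} and \ref{sq} treat the elliptic pencils and
their quantization, and Section \ref{s10} deals with $\gl(3)$.

\section{Preliminaries on CL pencils and the minimal orbit}\label{sp1}

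In Sections \ref{sp1}--\ref{ss} the algebra $\s$ is simple of rank at least two,
$G$ is its adjoint group, $\theta$ the highest root and $h^\vee$ the dual Coxeter
number. Type $C$ includes $B_2$. We identify $\s$ with $\s^*$ by the invariant
form with $\<\theta,\theta\>=2$, so that
$\{f,g\}_1(x)=\<x,[\nabla f,\nabla g]\>$.

Let $x_0$ be the central coordinate. By \cite[Theorem 3.1]{PS} a CL bracket has
the form
\begin{equation}\label{form}
\{f,g\}_2=x_0\{f,g\}_1+\{f,g\}_\pi,\qquad \{x_0,f\}_2=-\{q,f\}_1,
\end{equation}
where $f,g$ are functions on $\s$ and $\pi=\L_X\pi_1$. The Jacobi identity for
(\ref{form}) is equivalent to three conditions:
\begin{itemize}
\item[(a)] $[\pi,\pi_1]=0$;
\item[(b)] $\cyc\{\{f,g\}_\pi,h\}_\pi=\cyc\{f,g\}_1\{q,h\}_1$;
\item[(c)] the $\pi_1$-hamiltonian vector field of $q$ preserves $\pi$.
\end{itemize}

\begin{defi}\label{CL}\rm
Let $\O=G\cdot e_\theta$. A \emph{CL structure on} $\O$ is a pair $(\pi,q)$
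satisfying (a)--(c), where $\pi$ is an algebraic bivector on $\O$ invariant under
dilations and $q$ is a regular function on $\O$ homogeneous of degree two.
\end{defi}

If $X$ is tangent to $\O$, then so is $\L_X\pi_1$, and the CL pencil induces a CL
structure on $\O$.

The coroot $\theta^\vee$ defines a grading $\s=\s_{-2}\oplus\dots\oplus\s_2$ with
$\s_2=\C e_\theta$ and $T_{e_\theta}\O=\s_2\oplus\s_1\oplus\C\theta^\vee$. The
roots of $\s_1$ form $h^\vee-2\ge1$ pairs with sum $\theta$, so $\dim\O\ge4$. For
$x\in\O$ and $a\in\s$ one has $[x,[x,a]]=-2\<x,a\>x$. For tangent vectors
$u=[x,a]$, $v=[x,b]$ put
$$
\om(u,v)=\<x,[a,b]\>,\qquad \vt(u)=\<x,a\>.
$$
The form $\om$ is symplectic, and
\begin{equation}\label{geom}
[x,u]=-2\vt(u)x,\quad \om(x,u)=\vt(u),\quad
[u,v]=\vt(u)v-\vt(v)u-\om(u,v)x.
\end{equation}
The last formula is obtained by applying $(\ad x)^2$ to $[a,b]$. At $x=e_\theta$
the kernel of $\vt$ is $\s_2\oplus\s_1$.

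\begin{lemm}\label{cycles}
Let $\n=t\s[t]$. Below $x$ runs over $\O$ and $y,y'$ over $\ker\vt_x$.
\begin{enumerate}
\item $H_2(\n)$ is spanned by cycles $xt\wedge yt$.
\item $H_3(\n)$ is spanned by cycles of the form $ut\wedge vt\wedge wt$ and, only
when $h^\vee=3$, cycles of the form $xt^2\wedge xt\wedge yt$.
\item If $\s$ is not of type $C$, the cycles of the first form can be taken to be
$xt\wedge yt\wedge y't$ with $[y,y']=0$.
\end{enumerate}
\end{lemm}

\noindent Declare the roots of $\n$ and the negative roots of $\s$ to be the
positive affine roots. By \cite{GL} (see also \cite{Ko}), $H_p(\n)$ is generated
as a $G$-module by the cycles $\bigwedge_{\varphi\in\Phi}e_\varphi$, where $\Phi$
runs over the $p$-element inversion sets of the affine Weyl group consisting of
roots of $\n$. Such a set contains no imaginary roots, and both $\Phi$ and its
complement in the positive roots are closed under addition. Hence the sets
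$\Phi_k=\{\gamma\mid\gamma+k\delta\in\Phi\}$, $k\ge1$, form a decreasing sequence
of upper ideals of positive roots of $\s$.

If $\Phi_2\ne\emptyset$, then $\Phi$ contains $\theta+2\delta$, $\theta+\delta$
and at least one of $\gamma+\delta$, $\gamma'+\delta$ for each pair
$\gamma+\gamma'=\theta$. So $p\ge h^\vee$, and for $p\le3$ we get the second form
in Item 2.

If $\Phi_2=\emptyset$, then $\Phi_1$ spans an abelian ideal of the Borel
subalgebra containing $e_\theta$. It remains to see when this ideal lies in
$\s_2\oplus\s_1$. Suppose that $p\le3$ and that $\Phi_1$ contains a root of
degree $0$. Simple roots have degree at most one. Therefore $p=3$ and this root
is $\theta-\alpha-\alpha'$, with $\alpha,\alpha'$ simple of degree one. If
$\alpha\ne\alpha'$, we are in type $A$ and $\Phi_1$ also contains
$\theta,\theta-\alpha,\theta-\alpha'$, which is too many. So $\theta-2\alpha$ is
a root, and this happens only in type $C$. \qed

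\section{Classical $r$-matrices and their constant terms}\label{sr}

We identify a tensor $r\in\s\otimes\s$ with the operator $R$ given by
$\<r,u\otimes v\>=\<u,Rv\>$, and write $z_{ij}=z_i-z_j$. An \emph{$r$-matrix} is
a meromorphic germ
$$
R(z)=z^{-1}+R_0+zR_1+z^2R_2+\cdots,\qquad R(z)^*=-R(-z),
$$
satisfying the classical Yang--Baxter equation
$$
Y(R)(u,v,w):=\cyc\<u,[R(z_{12})v,R(z_{13})w]\>=0 .
$$
The sum is over cyclic permutations of $(u,z_1),(v,z_2),(w,z_3)$. The parts of
$Y(R)$ of negative degree in the $z_i$ vanish identically. The part of degree
zero gives the equation
\begin{equation}\label{E0}
\cyc\<u,[R_0v,R_0w]\>+\cyc\<[u,v],R_1w\>=0 .
\end{equation}
The part of degree one, evaluated on $(x,x,y)$, equals
\begin{equation}\label{E1}
z_{12}\bigl(\Theta(x,y)+3\<[y,x],R_2x\>\bigr),
\end{equation}
where
$$
\Theta(x,y)=\<x,[R_0x,R_1y]\>+2\<x,[R_1x,R_0y]\>+\<y,[R_0x,R_1x]\>.
$$

Put $C^p=\bigwedge^p(\s[z])$. We view its elements as $p$-linear forms on $\s$
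with values in $\C[z_1,\dots,z_p]$, alternating under simultaneous permutations,
and grade them by polynomial degree. They are cochains of $\n$: the value of $c$
on $u_1t^{k_1+1}\wedge\dots\wedge u_pt^{k_p+1}$ is the coefficient of
$\prod z_i^{k_i}$ in $c(u_1,\dots,u_p)$. The Chevalley--Eilenberg differential
$\d$, with a convenient sign, is the derivation given on $C^1$ by
$$
\d a(u,v)=\<a(z_1)-a(z_2),[u,v]\>/z_{12}.
$$
It lowers the degree by one and commutes with $D=\sum\d/\d z_i$. A cocycle is
exact if and only if it vanishes on cycles spanning the homology of $\n$.

The 2-cochains killed by $D$ are those of the form $\<u,\rho(z_{12})v\>$ with
$\rho(z)^*=-\rho(-z)$. For such $\rho$,
$$
F:=Y(z^{-1}+\rho)=\d\rho+\tfrac12[\rho,\rho],
$$
with the suitably normalized Schouten bracket of $\s[z]$. As $\d$ is the
cobracket of the standard Lie bialgebra $\s[z]$, it is a derivation of this
bracket. This gives the Bianchi identity $\d F+[\rho,F]=0$.

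\begin{lemm}\label{coh}
\begin{enumerate}
\item A skew-symmetric operator $A$ with $\<x,Ay\>=0$ for all $x\in\O$,
$y\in\ker\vt_x$ belongs to $\ad\s$.
\item A 2-cocycle of degree $k\ge1$ killed by $D$ is zero.
\item An exact 3-cochain of degree $k\ge1$ killed by $D$ equals $\d\rho$ for some
$\rho$ with $D\rho=0$.
\end{enumerate}
\end{lemm}

\noindent By Lemma \ref{cycles}(1), the cocycle $\<u,Av\>$ is exact. So it equals
$\d(\xi z)=\<\xi,[u,v]\>$ for some $\xi\in\s$, which is Item 1. By the same lemma
a 2-cocycle of degree $k\ge1$ equals $\d(\xi z^{k+1})$. If it is killed by $D$,
then $\d(\xi z^k)=0$ and $\xi=0$. In Item 3 take any primitive $\rho$ of degree
$k+1$. Then $D\rho$ is a cocycle of degree $k$, so $D\rho=\d(\xi z^{k+1})$, and
we replace $\rho$ by $\rho-\d(\xi z^{k+2})/(k+2)$. \qed

\begin{theo}\label{jet}
An $r$-matrix is determined by $R_0$. A skew-symmetric $R_0$ and a symmetric
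$R_1$ are the first coefficients of an $r$-matrix if and only if (\ref{E0}) holds
and $\Theta(x,y)=0$ for all $x\in\O$, $y\in T_x\O$. If $h^\vee\ge4$, equation
(\ref{E0}) alone suffices.
\end{theo}

\noindent If two $r$-matrices have the same $R_0$, the lowest term of their
difference is a cocycle as in Lemma \ref{coh}(2). So they coincide. The
conditions are necessary by (\ref{E0}) and (\ref{E1}), because $[y,x]\in\C x$ and
$R_2$ is skew-symmetric.

Conversely, suppose that $R_0,\dots,R_k$, $k\ge1$, have been found so that
$F=Y(z^{-1}+\dots+z^kR_k)$ vanishes in degrees below $k$. For $k=1$ this is
(\ref{E0}). The degree $k$ part $F_k$ is killed by $D$, and it is closed by the
Bianchi identity. Among the cycles of Lemma \ref{cycles}(2) it can pair
nontrivially only with $xt^2\wedge xt\wedge yt$, when $k=1$ and $h^\vee=3$. By
(\ref{E1}) that pairing is $\Theta(x,y)=0$. Hence $F_k$ is exact, and Lemma
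\ref{coh}(3) provides $R_{k+1}$ cancelling it. We obtain a formal solution.

To prove convergence, pass to tensor notation and let $z_{23}\to0$ in the
Yang--Baxter equation:
$$
[r'(z)_{13},\Omega_{23}]+[r(z)_{12},r(z)_{13}]
+[r(z)_{12}+r(z)_{13},(r_0)_{23}]=0 .
$$
The map $a\mapsto[a_{13},\Omega_{23}]$ is injective, so $r'$ is a polynomial of
degree at most two in $r$. Therefore $p=r-\Omega/z$ is a formal power series
solution of a system $zp'=N(z,p)$ with polynomial $N$. Formal solutions of such
Briot--Bouquet systems converge \cite[Ch.~V]{HS}. \qed

\begin{rema}\rm
Skew-symmetrizing the equation of \cite{PSk} for a pair $(c,b)$ in two tensor
factors gives (\ref{E0}) with $r_0=c$, $r_1=b$. So for $\sl(N)$, $N\ge4$, each of
its solutions extends to a unique classical $r$-matrix. This answers the
existence and uniqueness questions of \cite{PSk} in that range. Uniqueness holds
for $N=3$ as well.
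\end{rema}

\section{Classification of CL structures on the minimal orbit}\label{sm}

\begin{theo}\label{main}
Let $\s$ be a simple Lie algebra of rank at least two, not of type $C$. The
formulas
\begin{equation}\label{bij}
\{f,g\}_\pi(x)=\<[x,\nabla f],R_0[x,\nabla g]\>,\qquad q(x)=-\tfrac12\<x,R_1x\>
\end{equation}
define a $G$-equivariant bijection from the set of $r$-matrices onto the set of
CL structures on $\O$.
\end{theo}

\noindent We translate conditions (a), (b), (c) in turn.

\emph{Condition (a).} Write $\{f,g\}_\pi=\beta([x,\nabla f],[x,\nabla g])$, where
$\beta$ is a 2-form on $\O$ of weight two under dilations. Since $\O$ is
symplectic, (a) means $d\beta=0$. In that case $2\beta=d\,i_E\beta$, where $E$ is
the Euler field. The form $i_E\beta$ is a section of $\Omega^1(2)$ on the flag
variety $\mathbb{P}(\O)$. By Kumar's theorem \cite{Ku}, for any ample line bundle
$L$ on a flag variety the Gaussian map
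$$
\textstyle\bigwedge^2H^0(L)\to H^0(\Omega^1\otimes L^2),\qquad
f\wedge g\mapsto f\,dg-g\,df,
$$
is surjective. In our case $H^0(L)$ consists of the linear functions on $\s$.
Hence (a) holds if and only if $\beta(u,v)=\<u,R_0v\>$ for a constant
skew-symmetric operator $R_0$.

This operator is unique. Indeed, if $\beta=0$, then $R_0=\ad\xi$ by Lemma
\ref{coh}(1). Now $0=\beta(x,u)=2\vt(u)\<\xi,x\>$ for all $x\in\O$,
$u\in T_x\O$, so $\xi=0$.

\emph{Condition (b).} Regard $a,b,c\in\s$ as linear functions and put $u=[x,a]$,
$v=[x,b]$, $w=[x,c]$. From $\{f,c\}_\pi=df([R_0w,x])$ we get
$$
\{\{a,b\}_\pi,c\}_\pi=\<[[R_0w,x],a],R_0v\>-\<[[R_0w,x],b],R_0u\>.
$$
By the Jacobi identity in $\s$, the cyclic sum of these expressions is
$$
J(u,v,w):=\cyc\<u,[R_0v,R_0w]\>.
$$
Since $\{q,c\}_1=-dq(w)$, condition (b) reads
\begin{equation}\label{b}
J|_{\O}=-\om\wedge dq .
\end{equation}
On the other hand, for any operator $T$ and any $u,v,w\in T_x\O$, formulas
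(\ref{geom}) give
\begin{equation}\label{T}
\cyc\<[u,v],Tw\>=-\cyc\om(u,v)\<x,Tw\>+\cyc\vt(u)\<v,(T-T^*)w\>.
\end{equation}
So (\ref{E0}) with a symmetric $R_1$ implies (\ref{b}) with $q$ as in
(\ref{bij}).

Conversely, assume (\ref{b}). The 3-cochain $J$ has degree zero, hence it is
closed. By (\ref{geom}), the vectors $x,y,y'$ of Lemma \ref{cycles}(3) span an
$\om$-isotropic subspace of $T_x\O$. Therefore $J(x,y,y')=0$, and $J$ is exact.
This means that $J=-\cyc\<[u,v],Tw\>$ on all of $\s$, for some operator $T$.

Write $T=R_1+A$ with $R_1$ symmetric and $A$ skew-symmetric. On $\O$ put
$\alpha(w)=\<x,Aw\>$, $\beta_A(v,w)=\<v,Aw\>$ and $q'=q+\frac12\<x,R_1x\>$. By
(\ref{b}) and (\ref{T}),
$$
\om\wedge(\alpha+dq')=2\,\vt\wedge\beta_A .
$$
Contract this with $E$, using $i_E\om=\vt$, $i_E\beta_A=\alpha$ and
$\vt(E)=\alpha(E)=0$:
$$
2q'\om+\vt\wedge(3\alpha+dq')=0 .
$$
The second summand has rank at most two, while $\om$ has rank at least four.
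Hence $q'=0$, and then $\vt\wedge\alpha=0$. By Lemma \ref{coh}(1), $A\in\ad\s$,
so $\cyc\<[u,v],Aw\>=0$. Thus (b) holds if and only if (\ref{E0}) holds with a
symmetric $R_1$ and $q$ is given by (\ref{bij}).

\emph{Condition (c).} Up to sign, the hamiltonian field of $q$ is $Z=[x,R_1x]$.
It preserves $\om$, so (c) means $\L_Z\beta=0$. Equivalently, the 1-form
$\mu=i_Z\beta$, given by $\mu(y)=\<x,[R_1x,R_0y]\>$, is closed. As $\mu$ has
weight three, it is closed if and only if $3\mu-d(\mu(E))=0$. Differentiating
$\mu(E)=\<x,[R_1x,R_0x]\>$ shows that
$$
\bigl(3\mu-d(\mu(E))\bigr)(y)=\Theta(x,y).
$$
So (c) is the vanishing of $\Theta$ on $T\O$. Theorem \ref{jet} completes the
proof. \qed

\medskip

For example, $R(z)=z^{-1}e^{z\ad\xi}$ gives $q=\frac12\<\xi,x\>^2$ and
corresponds to a tautological solution of \cite{PS}. The $r$-matrices
$z^{-1}+R_0$ correspond to the solutions with $q=0$ built there from constant
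$r$-matrices.

\begin{rema}\label{sp}\rm
In type $C$ the map (\ref{bij}) is still well defined and injective, but it is
not surjective. Take $r_0=e_\theta\wedge e_{-\theta}$, so that $J$ is
proportional to $e_\theta\wedge\theta^\vee\wedge e_{-\theta}$. On
$\O=(\C^{2n}\setminus0)/\pm1$ these three functions depend only on the projection
to one symplectic plane. Hence $J|_\O=0$ and $(\pi,0)$ is a CL structure. However,
$J$ does not vanish on the abelian subalgebra $S^2\Pi$, where $\Pi$ is an
isotropic plane projecting onto that symplectic plane. So (\ref{E0}) has no
solution $R_1$.
\end{rema}

\section{Stable CL structures}\label{ss}

A vector in a $G$-module is \emph{stable} if its orbit is closed and its
stabilizer is finite. By the Hilbert--Mumford criterion, a vector is not stable
exactly when it is \emph{triangular}, by which we mean that all its components
have nonnegative degree for some nontrivial $\Z$-grading of $\s$. We call a CL
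structure stable if $\pi$, or equivalently $r_0$, is stable.

\begin{theo}\label{stable}
Let $\s$ be as in Theorem \ref{main}. A CL structure on $\O$ is stable if and
only if its $r$-matrix is elliptic, and in that case $\s=\sl(n)$. In all other
cases $\pi$ and $q$ are triangular for a common grading. In particular, if a CL
pencil on $(\s\oplus\C)^*$ is tangent to $\O$ and $q|_\O$ is stable, then
$\s=\sl(n)$.
\end{theo}

\noindent By \cite{BD}, $r(z)$ extends meromorphically to $\C$, and its poles form
a discrete subgroup of rank $2$, $1$ or $0$. These are the elliptic,
trigonometric and rational cases.

In the elliptic case $\s=\sl(n)$ and $r$ is one of Belavin's solutions, recalled
in Section \ref{se}. It is invariant under a finite subgroup $H\subset G$ with
finite centralizer, and its residues are the operators $\mathrm{Ad}\,T$,
$T\in H$. By Luna's criterion \cite{Lu}, an $H$-fixed vector has closed $G$-orbit
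whenever its orbit under the centralizer of $H$ is closed. So $G\cdot r_0$ is
closed. By Theorem \ref{jet} the stabilizer of $r_0$ fixes $r(z)$. Hence it
centralizes $H$ and is finite.

Now let $r$ be nonelliptic. Let $m$ be the Koszul boundary on $\bigwedge\s$, so
that $\bigwedge^2\s=\ker m\oplus\ad\s$. The second sum in (\ref{E0}) is a
combination of trivectors $\ad y\wedge y$. They are killed by $m$, because
$m(\ad y)\in\C y$ and $\ad y$ is $y$-invariant. Since $m$ is a derivation of the
Schouten bracket, (\ref{E0}) gives $[m(r_0),r_0]=0$. If $m(r_0)\ne0$, the
stabilizer of $r_0$ is infinite and $r_0$ is not stable. So assume
$r_0\in\ker m$.

A gauge transformation $\phi(z_1)\otimes\phi(z_2)$, with $\phi$ a holomorphic
germ valued in $\mathrm{Aut}\,\s$, changes the constant term by an automorphism
and by an element of $\ad\s$. Rescaling $z$ multiplies it by a scalar. The
projection onto $\ker m$ is equivariant. It is therefore enough to find an
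equivalent solution whose constant term is triangular.

In the trigonometric case take the normal form of \cite[\S6]{BD}. It is built
from a nonzero toral subalgebra $\h$, fixed by a Coxeter automorphism, and a map
$\tau$ defined on a proper subset $\Gamma_1$ of the $\dim\h+1$ simple weights.
All $\h$-weights occurring in it are nonnegative combinations of the vectors
$\tau\alpha-\alpha$, $\alpha\in\Gamma_1$. There are at most $\dim\h$ such
vectors, so they are all nonnegative on some nonzero cocharacter in $\h$. This
gives the required grading.

In the rational case $r$ is equivalent to $\Omega/z$ plus a polynomial. By
Stolin's theorem \cite{St}, after a further gauge transformation the associated
Lagrangian subalgebra lies in the maximal order attached to a vertex $h$ of the
fundamental alcove. The solution then has the form $\Omega/z_{12}+p(z_1,z_2)$,
where both tensor factors of $p$ are combinations of elements $z^ke$ with
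$[h,e]=je$ and $0\le k\le j$. If $h\ne0$, then $p(0,0)$ is triangular. If $h=0$,
then $p$ is a constant solution of the Yang--Baxter equation, and its support is
a subalgebra with a nondegenerate 2-cocycle. Such a subalgebra is zero or not
semisimple, so it lies in a proper parabolic subalgebra. Again $p$ is triangular.

Finally, by (\ref{E0}) and Lemma \ref{coh}(2), $r_1$ is the value at $r_0$ of an
equivariant quadratic map. So $r_1$ and $q$ are triangular for any grading for
which $r_0$ is. \qed

\begin{rema}\label{MF}\rm
Complete integrability alone does not single out $\sl(n)$. In a Cartan subalgebra
of any $\s$ choose a regular $a$ and a nonzero $\xi$ orthogonal to $a$. Put
$l=\<\xi,\cdot\>$ and $X=l^2\d_a$. The bivector $\L_X\pi_1$ is a combination of
$l^2\pi_1|_a$ and $l\,\pi_1(l)\wedge\d_a$, and $X$ preserves every factor here.
Hence the flow $x\mapsto x+tl^2a$ pulls $\pi_1$ back to $\pi_1+t\L_X\pi_1$, and
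$(X,0)$ defines a CL pencil. Its involutive family contains the functions
$l^{2j}\d_a^jC$ for all invariants $C$. The function $l$ is a combination of the
linear derivatives $\d_a^jC$, so it is algebraic over this family. The family is
therefore complete by the Mishchenko--Fomenko theorem \cite{MF}. This pencil is
not tangent to $\O$.
\end{rema}

\section{Elliptic CL pencils on $\gl(n)^*$}\label{se}

From now on $\s=\sl(n)$, $n\ge2$, and $\<x,y\>=\tr xy$. Fix a lattice
$\Lambda\subset\C$ and a projective representation $\gamma\mapsto T_\gamma$ of
$\Lambda$ on $\C^n$ in which two generators commute up to a primitive $n$-th root
of unity. Its image $H\cong(\Z/n)^2$ in $PGL(n)$ is its own centralizer. The
nonscalar $T_\gamma$ span $\s$ and give each nontrivial character of $H$ once.

Call a matrix function \emph{twisted} if
$\xi(z+\gamma)=T_\gamma\xi(z)T_\gamma^{-1}$. The $\s$-valued twisted functions
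are the sections of a bundle $\mathcal S$ on $\C/\Lambda$. It is a sum of
distinct nontrivial line bundles of degree zero, so
$H^0(\mathcal S)=H^1(\mathcal S)=0$. Let $\ell_x(z)$ be the unique section with
poles only in $\Lambda$ and principal part $x/z$ at zero. Belavin's $r$-matrix is
$R(z)x=\ell_x(z)$. We write $c=r_0$ and $c(x)=R_0x$.

The twisted matrix functions with at most simple poles, all in $\Lambda$, are
$L(z)=x_0+\ell_x(z)$. The Sklyanin formula
\begin{equation}\label{skl}
\{L_1(z),L_2(w)\}_2=[L_1(z)L_2(w),r(z-w)]
\end{equation}
defines a quadratic Poisson bracket on this space \cite{KLO}; subscripts on
matrices indicate tensor factors. Since $\tr_1r=0$, the function $\det L(z)$ is a
Casimir.

Put $\wp_0=1$ and $\wp_j=\wp^{(j-2)}$ for $j\ge2$. Let $e_k$ be the $k$-th
elementary symmetric function of the eigenvalues. Define homogeneous polynomials
$h_{kj}$ of degree $k$ by
$$
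e_k(\ell_x(z))=\sum_{j=0,2,3,\dots,k}h_{kj}(x)\wp_j(z),\qquad 2\le k\le n,
$$
and let $\A\subset S(\s)$ be the algebra they generate.

\begin{theo}\label{ell}
\begin{enumerate}
\item The bracket (\ref{skl}) is CL, with
$$
X=X_c:=-\tfrac12\bigl(c(x)x+xc(x)\bigr),\qquad q=h_{20}/n .
$$
It is tangent to $\O$, and for $n\ge3$ the induced CL structure is stable.
\item The $h_{kj}$ are algebraically independent and $\A$ is a maximal
Poisson-commutative subalgebra of $S(\s)$.
\item The pencil is Kronecker, with blocks of sizes $1,3,\dots,2n-1$. The members
of its polynomial Magri--Lenard chains generate $\A[x_0]$.
\end{enumerate}
\end{theo}

\noindent Let $P$ be the flip of the tensor factors. Taking residues in
(\ref{skl}) at $z=0$ and then at $w=0$ gives
$$
\{x_1,x_2\}_2=x_0[P,x_1]+[P,x_1c(x)_2]-[c,x_1x_2].
$$
Here $[P,x_1]=\{x_1,x_2\}_1$. The bracket $\{x_0,x\}_2$ does not involve $x_0$,
because $r$ and $\ell_x$ are traceless. So the bracket is CL. We have
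$\{c(x)_1,x_2\}_1=[x_2,c]$ and $\{x_1,c(x)_2\}_1=[x_1,c]$, and the Leibniz rule
gives
$$
X_c\{x_1,x_2\}_1-\{X_cx_1,x_2\}_1-\{x_1,X_cx_2\}_1=[P,x_1c(x)_2]-[c,x_1x_2].
$$
Thus $\pi=\L_{X_c}\pi_1$. The coefficient of $\wp_0$ in $\det L$ is the Casimir
$x_0^n+h_{20}x_0^{n-2}+\cdots$. By (\ref{form}) this forces $nq-h_{20}$ to be a
Casimir of $\pi_1$, so we may take $q=h_{20}/n$.

As an operator on $\C^n\otimes\C^n$, $c$ anticommutes with $P$. So $c=c_++c_-$
with $c_+:S^2\to\bigwedge^2$ and $c_-:\bigwedge^2\to S^2$. Both parts are
$H$-invariant and skew-symmetric, hence lie in $\bigwedge^2\s$. For $x$ of rank
one we have $c_-(x)x=xc_+(x)=0$. Therefore $X_c=-\frac12[c_+(x)-c_-(x),x]$ on
$\O$. This field is tangent to $\O$, and the induced bivector is of the form
(\ref{bij}) for a nonzero multiple of $c_+-c_-$. This tensor is $H$-invariant and
has the same stabilizer as $c$. It is stable by the argument in the proof of
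Theorem \ref{stable}.

To prove Item 2, let $B$ be the set of $x$ such that $x$ or some $\ell_x(z)$ is
not a regular element. The summands of $\mathcal S$ are distinct, so the map
$x\mapsto\ell_x(z)$ has corank at most one, and it is invertible for all but
finitely many $z\in\C/\Lambda$. Nonregular elements have codimension three in
$\s$. Hence $\mathrm{codim}\,B\ge2$. Let $o$ be the origin of
$\mathcal E=\C/\Lambda$. For $x\notin B$ the sequence of bundles
$$
\mathcal S\xrightarrow{\ \ad\ell_x\ }\mathcal S(o)
\xrightarrow{\ (de_k)\ }\bigoplus_{k=2}^n\mathcal O_{\mathcal E}(ko)
\longrightarrow0
$$
is exact. The image of the first arrow is a quotient of $\mathcal S$, so its
$H^1$ vanishes. The second arrow is therefore onto on global sections, which says
that the $dh_{kj}$ are independent at $x$.

Their number is $n(n+1)/2-1=(\dim\s+\mathrm{rank}\,\s)/2$. They commute, because
they and $x_0$ generate the same algebra as the coefficients of the Casimirs
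$K_j(\la)$ of $\pi_2+\la\pi_1$ defined by
$$
\det(\la+L(z))=\la^n+\sum_{j=0,2,\dots,n}K_j(\la)\wp_j(z).
$$
Hence a polynomial commuting with $\A$ is algebraic over $\A$. By
\cite[Theorem 1.1]{PPY}, homogeneous polynomials whose differentials are
independent outside a set of codimension two generate an algebraically closed
subalgebra. This proves Item 2.

The $K_j(\la)$ have degrees $n-1,n-2,\dots,0$ in $\la$, and all their
coefficients have independent differentials when $x\notin B$. At such a point the
generic corank of the pencil is $n$, and the kernels span a space of dimension
$n(n+1)/2$. So the Kronecker blocks have total size $n(n+1)-n=n^2$, and their
indices are the above degrees. The last assertion follows from the maximality of
$\A$. \qed

\section{Quantization and the Calogero--Moser system}\label{sq}

\begin{theo}\label{quant}
There is a maximal commutative subalgebra $\widehat\A\subset U(\s)$, fixed
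pointwise by $H$, with $\mathrm{gr}\,\widehat\A=\A$. Thus
$\widehat\A[x_0]\subset U(\gl(n))$ quantizes the involutive family of the pencil
(\ref{skl}).
\end{theo}

\noindent Let $\mathbb V$ be the vacuum module of the affine algebra
$\widehat\s$ at the critical level. By the Feigin--Frenkel theorem \cite{FF},
$\mathfrak z=\mathbb V^{\s[[t]]}=\mathrm{End}_{\widehat\s}\mathbb V$ is
commutative. It contains elements $S_k$, $2\le k\le n$, whose symbols are the
invariants $e_k$ placed in $S(\s t^{-1})$.

Let $\mathfrak N$ be the Lie algebra of sections of $\mathcal S$ with poles only
in $\Lambda$. Laurent expansion gives $\s((t))=\mathfrak N\oplus\s[[t]]$, and the
central cocycle vanishes on $\mathfrak N$ by the residue theorem. So $\mathbb V$
is a free $U(\mathfrak N)$-module of rank one, and $\mathfrak z$ becomes a
commutative subalgebra of $U(\mathfrak N)^H$.

For $z\notin\Lambda$ let $\mathrm{ev}_z:U(\mathfrak N)\to U(\s)$ be the
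evaluation homomorphism, and put $\widehat\A=\mathrm{ev}_z(\mathfrak z)$. The
derivation $d/dt$ preserves both $\mathfrak N$ and $\mathfrak z$. By Taylor's
formula, $\widehat\A$ is therefore independent of $z$.

Since $\<x,\ell_y(z)\>=-\<y,\ell_x(-z)\>$, the symbol of $\mathrm{ev}_z(S_k)$ is
$\pm e_k(\ell_x(-z))$. Varying $z$, we get $\mathrm{gr}\,\widehat\A\supset\A$.
Equality holds by Theorem \ref{ell}(2). The symbol of any element commuting with
$\widehat\A$ lies in $\A$, so maximality follows by induction on the degree. \qed

\medskip

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $\Lambda$, with
$\zeta(u+\gamma)=\zeta(u)+\eta_\gamma$. Put
$\h=\{\mathbf u\in\C^n\mid\sum u_i=0\}$. The Calogero--Moser operator with
coupling $\kappa\in\C$ is
$$
\mathcal H=\Delta_\h-2\kappa(\kappa-1)\sum_{i<j}\wp(u_i-u_j),
$$
where $\Delta_\h$ is the Laplacian. Its \emph{quantum integrals} are the
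$S_n$-invariant differential operators which commute with $\mathcal H$ and have
meromorphic coefficients on the abelian variety $M=\h/(\Lambda^n\cap\h)$.

Let $V$ be the $n$-dimensional space of theta functions with basis
$\sigma^n\wp_j$, $j=0,2,\dots,n$. The operators
$T_\gamma f(u)=e^{-\eta_\gamma u}f(u+\gamma/n)$ act on $V$. By the Legendre
relation they form a projective representation as in Section \ref{se}, and we use
this one from now on.

The map $\mathbf u\mapsto f_{\mathbf u}=\prod_i\sigma(\cdot-u_i)$ identifies
$M/S_n$ with $\mathbb P(V)$. In the affine chart
$f=\sigma^n(1-\sum_{j=1}^{n-1}y_j\wp^{(j-1)})$ it is given by Matushko's
equations
\begin{equation}\label{mat}
\sum_{j=1}^{n-1}y_j\,\wp^{(j-1)}(u_i)=1 .
\end{equation}
By the quasiperiodicity of $\sigma$, the rule
$\mathcal D(tf_{\mathbf u})=t^{2n}\prod_{i<j}\sigma(u_i-u_j)^2$ defines a
homogeneous polynomial $\mathcal D$ of degree $2n$ on $V$, the discriminant.

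The algebra $\sl(V)$ acts on local homogeneous functions of degree $-n\kappa$ on
$V$. This gives a homomorphism $\varrho$ from $U(\s)$ to the global twisted
differential operators on $\mathbb P(V)$. In the coordinates $y_j$ these
operators have polynomial coefficients.

\begin{theo}\label{CM}
For all $n\ge2$ and $\kappa\in\C$, the change of variables (\ref{mat}) identifies
$\mathcal D^{\kappa/2}\varrho(\widehat\A)\mathcal D^{-\kappa/2}$ with the algebra
of all quantum integrals of $\mathcal H$. Moreover,
\begin{equation}\label{H}
\mathcal D^{-\kappa/2}\,\mathcal H\,\mathcal D^{\kappa/2}
=-2n\,\varrho(\sym q)+\mathrm{const},
\end{equation}
where $\sym:S(\s)\to U(\s)$ is symmetrization. In particular, after this gauge
transformation $\mathcal H$ and all its integrals have polynomial coefficients in
$y_1,\dots,y_{n-1}$.
\end{theo}

\noindent \emph{A formula for $\ell_x$.} Let $V_z=\{g(\cdot-z/n)\mid g\in V\}$,
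identified with $V$ by the shift, and put
$\Phi(u,z)=\sigma(u+z)/\sigma(u)\sigma(z)$. For $g\in V_z$ and $f\in V$ consider
\begin{equation}\label{ker}
\Phi(v-u,z)f(u)g(v)+\Bigl(\nabla-\frac{\zeta(z)}n\Bigr)g(u)f(v),\qquad
\nabla=\zeta(u-v)-\frac{\d_u-\d_v}n .
\end{equation}
Each of the two summands has the multipliers of $V_z$ in $u$ and of $V$ in $v$,
and their poles at $u=v$ cancel. So (\ref{ker}) defines an operator $K(z)$ on
$V_z\otimes V\cong V\otimes V$. Its residue at $z=0$ is $P-1/n$. Replacing $z$ by
$z+\gamma$ conjugates (\ref{ker}) by $e^{-\eta_\gamma u}$, that is, it conjugates
$K(z)$ by $T_\gamma\otimes1$. Hence for $x\in\s$ the function $\tr_2(K(z)x_2)$
differs from $\ell_x(z)$ by a constant scalar.

\emph{Symbols.} Take $f=f_{\mathbf u}$ with distinct zeros, and a covector
$\varphi\in V^*$ with $\varphi(f)=0$. Then $\varphi(g)=\sum a_ig(u_i)$ for some
$a_i$. The pullback of $\varphi$ to $\h$ is $\sum p_jdu_j$, where
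$$
p_j=-a_jf'(u_j)+\frac1n\sum_ia_if'(u_i),\qquad \sum p_j=0 .
$$
Let $x=f\otimes\varphi\in\O$. The functions $g_j(u)=f(u)\Phi(u_j-u,z)$ satisfy
$g_j(u_i)=-\delta_{ij}f'(u_j)$, so they form a basis of $V_z$. Applying $\varphi$
to (\ref{ker}) in the variable $v$ gives $\tr_2(K(z)x_2)\,g_j=p_jg_j$. This
operator is traceless and such $x$ span $\s$, so the scalar above is zero. We
conclude that
$$
h_{k0}(f\otimes\varphi)=e_k(p_1,\dots,p_n).
$$
The symbol of $\varrho(\xi)$, $\xi\in\s$, is $-\varphi(\xi f)=-\<\xi,x\>$.
Therefore $\varrho(\widehat\A)$ contains operators with principal symbols
$e_2(p),\dots,e_n(p)$, and both sides of (\ref{H}) have principal symbol
$\sum p_j^2$.

\emph{Proof of (\ref{H}).} The left side is a twisted differential operator on
$\mathbb P(V)\setminus\{\mathcal D=0\}$. We claim that it is regular everywhere.
Near a generic point of the divisor, choose coordinates $w=u_i-u_j-\gamma$ and
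$u'$ on $\h$, with $u'$ orthogonal to $w$. Then $(s,u')$, $s=w^2$, are
coordinates on $\mathbb P(V)$, and $\mathcal D$ is $s$ times a unit. Up to an
operator regular in $(s,u')$, we have
$\mathcal H=2(\d_w^2-\kappa(\kappa-1)w^{-2})$. Now
$$
w^{-\kappa}\bigl(\d_w^2-\kappa(\kappa-1)w^{-2}\bigr)w^\kappa
=4s\,\d_s^2+(4\kappa+2)\d_s .
$$
So the left side is regular in codimension one, and the claim follows from
Hartogs' theorem.

The group $H$ acts on $\mathbb P(V)$ by translating all $u_i$ by the same
$n$-torsion point. It preserves $\mathcal H$, and it preserves $\mathcal D$ up to
scalars. The difference of the two sides of (\ref{H}) is thus a global
$H$-invariant operator of order at most one. Its symbol is an $H$-invariant
vector field on $\mathbb P(V)$, which vanishes because $\s^H=0$. So the
difference is a constant.

\emph{The integrals.} Since $\s^H=0$, an $H$-invariant lift of $q$ differs from
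$\sym q$ by a constant. Hence $\sym q\in\widehat\A$, and by (\ref{H}) the algebra
$\mathcal D^{\kappa/2}\varrho(\widehat\A)\mathcal D^{-\kappa/2}$ consists of
quantum integrals. Conversely, the principal symbol of a quantum integral Poisson
commutes with $\sum p_j^2$, so it is constant along the lines $\mathbf u+tp$. For
very general $p$ such a line is Zariski dense in $M$. The symbol is therefore a
symmetric polynomial in $p$ alone, that is, a polynomial in
$e_2(p),\dots,e_n(p)$. Induction on the order finishes the proof. \qed

\begin{rema}\rm
The Taylor coefficients of $\sigma$ lie in $\mathbb Q[g_2,g_3]$, and
$\sigma^n\wp_j$ starts with a nonzero rational multiple of $u^{n-j}$. So by
(\ref{ker}) the Laurent coefficients of $\ell_x(z)$ in this basis are defined
over $\mathbb Q[g_2,g_3]$. The same then holds for the pencil and for all
$h_{kj}$. Thus Sokolov's polynomial form of the bracket persists for every $n$.
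\end{rema}

\section{Quantization of the 10-parametric family on $\gl(3)^*$}\label{s10}

The family of \cite{PS} is given by the fields $X_b$, $b\in\C^{10}$, of an
irreducible module $W^*$. Its involutive family is generated by the Casimirs of
$\pi_1$, a quadratic polynomial $Q_b$, and two cubic polynomials $k_b$, $M_b$
\cite[Section 7]{PS}. The last three are members of Magri--Lenard chains. They
depend polynomially and homogeneously on $b$, and equivariantly modulo Casimirs.

\begin{theo}\label{ten}
For every $b\in\C^{10}$ the elements $\sym Q_b$, $\sym k_b$, $\sym M_b$ of
$U(\sl(3))$ commute.
\end{theo}

\noindent We first show that the generic member of the family is elliptic
(compare the description by cubic forms in \cite{PSk}). Let $f_1,f_2,f_3$ be a
basis of $V$. For a cubic $F\in S^3V$ define $c_F:V\otimes V\to S^2V$ by
$c_F(f_i\otimes f_j)=\sum_k\epsilon_{ijk}\,\d F/\d f_k$. For $F=f_1f_2f_3$ we
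have, up to a common factor and with indices modulo 3,
$$
c_F(x)_{ii}=x_{i+1,i+1}-x_{i-1,i-1},\qquad c_F(x)_{i,i\pm1}=\mp x_{i,i\pm1}.
$$
The field $X_{c_F}$ then acts by
$$
x_{11}\mapsto x_{11}(x_{33}-x_{22}),\quad
x_{12}\mapsto x_{11}x_{12}-x_{13}x_{32},\quad
x_{13}\mapsto x_{12}x_{23}-x_{11}x_{13}
$$
and by the cyclic shifts of these formulas. This is one sixth of the generator
$X_0$ of $W^*$ in \cite[Appendix]{PS}. By equivariance,
$W^*=\{X_{c_F}\mid F\in S^3V\}$.

Expanding $K(z)$ at $z=0$, with the shifts $V\cong V_z$ taken into account, gives
$c=\nabla(1-P)$. So $c(f\otimes g)$ is symmetric, and its restriction to $u=v$ is
$\frac13(f'g-fg')$. Let $F$ be the equation of the plane cubic parametrized by
$\mathbf f=(f_1,f_2,f_3)$. The vectors $\mathbf f\times\mathbf f'$ and
$(\mathrm{grad}\,F)(\mathbf f)$ are proportional, vanish nowhere and have the
same multipliers. Their ratio is therefore constant. Restriction to $u=v$ is
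injective on $S^2V$, so $c$ is a nonzero multiple of $c_F$.

Every smooth cubic arises in this way up to scaling and the action of $SL(3)$.
Also, by (b), $X$ determines $q$ up to a Casimir. The assertion of the theorem is
invariant under scaling and $SL(3)$, and it is a closed condition on $b$. So we
may assume that the pencil is (\ref{skl}). By Theorem \ref{ell}(3) we then have
$Q_b,k_b,M_b\in\A$. As $h_{22}$ and $h_{33}$ are Casimirs and
$\sym h_{20}\in\widehat\A$, it remains to show that $\sym h\in\widehat\A$ for
$h=h_{30},h_{32}$.

Let $\iota$ be the automorphism of $\s$ induced by $f(u)\mapsto f(-u)$. It sends
$T_\gamma$ to a multiple of $T_\gamma^{-1}$. The map
$\xi(t)\mapsto\iota\xi(-t)$ preserves $\mathfrak N$ and $\mathfrak z$, so $\iota$
preserves $\widehat\A$. From $\ell_{\iota x}(z)=-\iota\ell_x(-z)$ we see that $h$
is $\iota$-odd.

A lift of $h$ to $\widehat\A$ differs from $\sym h$ by an $H$-invariant element
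of degree at most two. Such an element is a combination of $1$ and the symmetrized
products of $T_\gamma$ and $T_\gamma^{-1}$ in $U(\s)$, so it is $\iota$-even.
Hence $\sym h$ is the odd part of the lift and belongs to $\widehat\A$. \qed

\begin{thebibliography}{99}

\bibitem{BD} A.~Belavin, V.~Drinfeld, Solutions of the classical Yang--Baxter
equation for simple Lie algebras, \emph{Funct. Anal. Appl.} 16 (1982), 159--180.

\bibitem{FF} B.~Feigin, E.~Frenkel, Affine Kac--Moody algebras at the critical
level and Gelfand--Dikii algebras, \emph{Int. J. Mod. Phys. A} 7, Suppl. 1A
(1992), 197--215.

\bibitem{FFR} B.~Feigin, E.~Frenkel, N.~Reshetikhin, Gaudin model, Bethe ansatz
and critical level, \emph{Comm. Math. Phys.} 166 (1994), 27--62.

\bibitem{FP} G.~Felder, V.~Pasquier, A simple construction of elliptic
$R$-matrices, \emph{Lett. Math. Phys.} 32 (1994), 167--171.

\bibitem{GL} H.~Garland, J.~Lepowsky, Lie algebra homology and the Macdonald--Kac
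formulas, \emph{Invent. Math.} 34 (1976), 37--76.

\bibitem{Ha} K.~Hasegawa, Ruijsenaars' commuting difference operators as
commuting transfer matrices, \emph{Comm. Math. Phys.} 187 (1997), 289--325.

\bibitem{HS} P.-F.~Hsieh, Y.~Sibuya, \emph{Basic Theory of Ordinary Differential
Equations}, Springer, 1999.

\bibitem{KLO} B.~Khesin, A.~Levin, M.~Olshanetsky, Bihamiltonian structures and
quadratic algebras in hydrodynamics and on non-commutative torus, \emph{Comm.
Math. Phys.} 250 (2004), 581--612.

\bibitem{Ko} B.~Kostant, Powers of the Euler product and commutative subalgebras
of a Lie algebra, \emph{Invent. Math.} 158 (2004), 181--226.

\bibitem{Ku} S.~Kumar, Proof of Wahl's conjecture on surjectivity of the Gaussian
map for flag varieties, \emph{Amer. J. Math.} 114 (1992), 1201--1220.

\bibitem{KT} G.~Kuroki, T.~Takebe, Twisted Wess--Zumino--Witten models on
elliptic curves, arXiv:q-alg/9612033.

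\bibitem{LOZ} A.~Levin, M.~Olshanetsky, A.~Zotov, Hitchin systems -- symplectic
Hecke correspondence and two-dimensional version, \emph{Comm. Math. Phys.} 236
(2003), 93--133.

\bibitem{Lu} D.~Luna, Adh\'erences d'orbite et invariants, \emph{Invent. Math.}
29 (1975), 231--238.

\bibitem{MS} M.~Matushko, V.~Sokolov, Polynomial forms for quantum elliptic
Calogero--Moser Hamiltonians, \emph{Teoret. Mat. Fiz.} 191 (2017), 14--24.

\bibitem{MF} A.~Mishchenko, A.~Fomenko, Euler equations on finite-dimensional Lie
groups, \emph{Math. USSR Izv.} 12 (1978), 371--389.

\bibitem{PS} A.~Panasyuk, V.~Shevchishin, On linear-quadratic Poisson pencils on
trivial central extensions of semisimple Lie algebras, arXiv:1909.03561.

\bibitem{PSk} A.~Panasyuk, T.~Skrypnyk, On compatible linear and quadratic
Poisson brackets on $gl(N)$, arXiv:2509.24054.

\bibitem{PPY} D.~Panyushev, A.~Premet, O.~Yakimova, On symmetric invariants of
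centralisers in reductive Lie algebras, \emph{J. Algebra} 313 (2007), 343--391.

\bibitem{RS} A.~Reyman, M.~Semenov-Tian-Shansky, Lie algebras and Lax equations
with spectral parameter on an elliptic curve, \emph{Zap. Nauchn. Sem. LOMI} 150
(1986), 104--118.

\bibitem{RST} V.~Rubtsov, A.~Silantyev, D.~Talalaev, Manin matrices, quantum
elliptic commutative families and characteristic polynomial of elliptic Gaudin
model, \emph{SIGMA} 5 (2009), 110.

\bibitem{Ry} L.~Rybnikov, The argument shift method and the Gaudin model,
\emph{Funct. Anal. Appl.} 40 (2006), 188--199.

\bibitem{SU} Y.~Shibukawa, K.~Ueno, Completely $\Z$ symmetric $R$ matrix,
\emph{Lett. Math. Phys.} 25 (1992), 239--248.

\bibitem{Sk} E.~Sklyanin, Some algebraic structures connected with the
Yang--Baxter equation, \emph{Funct. Anal. Appl.} 16 (1982), 263--270.

\bibitem{So} V.~Sokolov, Algebraic structures related to integrable differential
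equations, arXiv:1711.10613.

\bibitem{ST} V.~Sokolov, A.~Turbiner, Quasi-exact-solvability of the $A_2/G_2$
elliptic model: algebraic forms, $sl(3)/g^{(2)}$ hidden algebra, polynomial
eigenfunctions, \emph{J. Phys. A} 48 (2015), 155201.

\bibitem{St} A.~Stolin, On rational solutions of Yang--Baxter equations. Maximal
orders in loop algebra, \emph{Comm. Math. Phys.} 141 (1991), 533--548.

\end{thebibliography}
\end{document}
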